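\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tn}{\tilde n}
\newcommand{\eps}{\varepsilon}
\newcommand{\GA}{\mathrm{GA}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Capa}{cap}

\title{Exactness of the Gutzwiller approximation for the one-band Hubbard model in high dimensions}
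\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gutzwiller wave function for the one-band Hubbard model. From a term-by-term analysis of a diagrammatic series, Metzner and Vollhardt \cite{MV89} predicted that its expectation values are given exactly by the Gutzwiller approximation in the limit of infinite dimension. We prove this prediction at every correlation strength, including full projection, and uniformly in the volume. In particular, the optimized energy at half filling converges to the formula of Brinkman and Rice. Away from full projection, the result holds with a polynomial error bound for any gauge-invariant quasi-free state with small off-site correlations. The proof combines a concentration argument at weak coupling, analytic continuation through a zero-free region, and a Bethe lower bound on the norm. We also show that the corresponding statement for two orbitals per site is false.
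\end{abstract}

\section{Introduction}

The Hubbard model is the basic model of interacting electrons on a lattice. Its Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{i,j,\sigma}t_{ij}\,c_{i\sigma}^*c_{j\sigma}+UD,\qquad D=\sum_i n_{i\up}n_{i\dn}.
\end{equation}
Gutzwiller \cite{G63} proposed the trial state $\Psi_g=g^D\Phi$, where $\Phi$ is a Fermi sea and the parameter $g$ penalizes doubly occupied sites. The value $g=0$ is called full projection. Expectations in $\Psi_g$ are themselves a many-body problem, and he estimated them by a counting argument \cite{G65}. If $\Phi$ has densities $\alpha_\up,\alpha_\dn$, this \emph{Gutzwiller approximation} states that a fraction $\delta$ of the sites is doubly occupied, and that hopping amplitudes of spin $\sigma$ are reduced by a factor $q_\sigma$, where
\begin{equation}\label{eq:GA}
\delta(1-\alpha_\up-\alpha_\dn+\delta)=g^2(\alpha_\up-\delta)(\alpha_\dn-\delta),\qquad
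q_\sigma=\frac{\big(\sqrt{(\alpha_\sigma-\delta)(1-\alpha_\up-\alpha_\dn+\delta)}+\sqrt{\delta(\alpha_{-\sigma}-\delta)}\big)^2}{\alpha_\sigma(1-\alpha_\sigma)}.
\end{equation}
Here $\delta$ is the root in $[(\alpha_\up+\alpha_\dn-1)_+,\min(\alpha_\up,\alpha_\dn)]$. These formulas underlie the Brinkman--Rice theory of the Mott transition \cite{BR70}.

Metzner and Vollhardt \cite{MV88,MV89} found that \eqref{eq:GA} is recovered if the dimension $d$ is sent to infinity in each term of a perturbation series around $g=1$. Exactness at $d=\infty$ has since been the standard justification for the approximation. The argument exchanges the limit with a sum that is not controlled at strong coupling, and Proposition~\ref{prop:two} below shows that such an exchange can give a wrong answer. We prove that for one band the answer is right for all $g$.

\subsection{Model and main results}

Let $\Lambda$ be a set of $N$ sites. A \emph{mode} is a pair $a=(i,\sigma)\in\Lambda\times\{\up,\dn\}$, and $\bar a$ is the other mode at the same site. For a matrix $0\preceq K\preceq I$ indexed by modes, let $\omega=\omega_K$ be the gauge-invariant quasi-free state with $\omega(c_a^*c_b)=K_{ba}$. It is a Slater determinant when $K$ is a projection. We say that $K$ \emph{conserves spin} if its entries between opposite spins vanish. Set
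\[
\alpha_a=K_{aa},\qquad v_a=\alpha_a(1-\alpha_a),\qquad \tn_a=n_a-\alpha_a,\qquad n_i=(n_{i\up},n_{i\dn}),\qquad M=K-\diag(\alpha).
\]

We use the parametrization of Gebhard \cite{Ge90}. Let $\pi_i^0$ be the product law on $\{0,1\}^2$ with means $\alpha_{i\up},\alpha_{i\dn}$, and let $\pi_i$ be any law with the same means. Define
\begin{equation}\label{eq:W}
W_i=\frac{\pi_i(n_i)}{\pi_i^0(n_i)}=1+x_i\tn_{i\up}\tn_{i\dn},\qquad x_i=\frac{\pi_i(1,1)-\alpha_{i\up}\alpha_{i\dn}}{v_{i\up}v_{i\dn}}.
\end{equation}
The correlated state and its one-body density matrix are
\[
P=\prod_iW_i^{1/2},\qquad Z=\omega(P^2),\qquad \langle O\rangle=\omega(POP)/Z,\qquad \gamma_{ba}=\langle c_a^*c_b\rangle.
\]
This includes Gutzwiller's state. Indeed, suppose that $\omega$ is a spin-conserving Slater determinant $\Phi$ with constant densities, that $g>0$, and that $\pi_i(1,1)=\delta$ solves \eqref{eq:GA}. Then $P$ is $g^D$ times a function of the two conserved particle numbers, so $\langle\cdot\rangle$ is the expectation in $\Psi_g$.

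For $a=(i,\sigma)$, list the mode $a$ first among the arguments of $\pi_i$, and set
\[
r_a=\frac{\sqrt{\pi_i(1,0)\pi_i(0,0)}+\sqrt{\pi_i(1,1)\pi_i(0,1)}}{\sqrt{v_a}}\in[0,1],\qquad
\gamma^{\GA}=\diag(\alpha)+\diag(r)M\diag(r).
\]
In the homogeneous case $r_a^2=q_\sigma$. Finally, let $\chi_{ab}=\langle n_an_b\rangle-\langle n_a\rangle\langle n_b\rangle$ and
\begin{equation}\label{eq:RPA}
\chi^{\GA}=\Theta-\Theta V^{-1}B(I+XB)^{-1}V^{-1}\Theta.
\end{equation}
Here $V=\diag(v)$ and $B_{ab}=|M_{ab}|^2$. The matrix $\Theta$ is block diagonal, with the covariance matrices of the $\pi_i$ as blocks. The only nonzero entries of $X$ are $X_{a\bar a}=x_i$ for $a$ at site $i$.

\begin{Assumption}\label{as}
Let $\eps,\kappa\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item $K_{a\bar a}=0$ for every $a$, and $|K_{ab}|\le\eps$ whenever $a$ and $b$ are at different sites.
\item $\pi_i(s)\ge\kappa$ for all $i\in\Lambda$ and $s\in\{0,1\}^2$.
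\end{enumerate}
\end{Assumption}

Our first result is an error bound that does not depend on $N$.

\begin{Theorem}\label{thm:main}
Under Assumption~\ref{as}, there are $C,c>0$ depending only on $\kappa$ such that
\[
\frac{|\log Z|}{N}+\max_{i,s}\big|\langle\1(n_i=s)\rangle-\pi_i(s)\big|+\|\gamma-\gamma^{\GA}\|_{\mathrm{op}}\le C\eps^c.
\]
If $K$ conserves spin, then also $\max_a\sum_b|\chi_{ab}-\chi^{\GA}_{ab}|\le C\eps^c$.
\end{Theorem}

Assumption~\ref{as}(b) fails as $g\to0$. Our second result is uniform down to full projection.

\begin{Theorem}\label{thm:full}
Let $\Phi$ be a spin-conserving Slater determinant that satisfies Assumption~\ref{as}(a) and has constant densities $\alpha_\up,\alpha_\dn\ge\kappa$ with $\alpha_\up+\alpha_\dn\le1$. Then for every $g\in[0,1]$ the vector $\Psi_g$ is nonzero, and its normalized expectations satisfy
\[
\Big|\frac{\langle D\rangle}{N}-\delta\Big|+\frac1N\sum_{a\ne b}|\gamma_{ab}-\gamma^{\GA}_{ab}|^2\le\eta_\kappa(\eps).
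\]
The function $\eta_\kappa$ depends only on $\kappa$, and $\eta_\kappa(\eps)\to0$ as $\eps\to0$.
\end{Theorem}

Now let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$, and let $t_{ij}=-(2d)^{-1/2}$ for nearest neighbours and $t_{ij}=0$ otherwise. The plane wave with momentum $k$ has energy $e(k)=-\sqrt{2/d}\sum_l\cos k_l$. The Fermi sea $\Phi$ fills a set $F_\sigma$ of $\alpha_\sigma N$ lowest plane waves of each spin, with ties broken arbitrarily. Write $n_{k\sigma}$ for the occupation number of a plane wave, and set
\[
e_\sigma=\frac1N\sum_{k\in F_\sigma}e(k),\qquad n^{\GA}_{k\sigma}=\alpha_\sigma+q_\sigma\big(\1(k\in F_\sigma)-\alpha_\sigma\big).
\]

\begin{Corollary}\label{cor:lattice}
Let $\alpha_\up,\alpha_\dn\in[\kappa,1-\kappa]$ and fix $U\ge0$. The following hold for expectations in $\Psi_g$, uniformly in $L$.
\begin{enumerate}[label=(\alph*)]
\item For $g\in[\kappa,1/\kappa]$ and some $C,c>0$ depending only on $\kappa$,
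\[
|N^{-1}\langle D\rangle-\delta|+\max_{k,\sigma}|\langle n_{k\sigma}\rangle-n^{\GA}_{k\sigma}|\le Cd^{-c}.
\]
\item If $\alpha_\up+\alpha_\dn\le1$, then as $d\to\infty$, uniformly in $g\in[0,1]$,
\[
\Big|\frac{\langle D\rangle}N-\delta\Big|+\frac1N\sum_{k,\sigma}|\langle n_{k\sigma}\rangle-n^{\GA}_{k\sigma}|^2+\Big|\frac{\langle H\rangle}{N}-(q_\up e_\up+q_\dn e_\dn+U\delta)\Big|\to0.
\]
\item If $\alpha_\up=\alpha_\dn=1/2$, then with $U_c=8\sqrt{2/\pi}$,
\[
\lim_{d\to\infty}\min_{g\in[0,1]}\frac{\langle H\rangle}{N}=-\frac{U_c}{8}\Big(1-\frac U{U_c}\Big)_+^2.
\]
At any minimizing $g$, the double occupancy $\langle D\rangle/N$ converges to $\frac14(1-U/U_c)_+$.
\end{enumerate}
\end{Corollary}

The restriction to two modes per site cannot be dropped. Consider two orbitals, so that there are four modes per site. Call the two local states with one electron in each orbital and parallel spins along the $z$-axis the \emph{Hund states}. Let $\pi^0$ be uniform on $\{0,1\}^4$, let $\pi^*$ be uniform on the Hund states, and set $\pi^\tau=(1-\tau)\pi^0+\tau\pi^*$ and $W_i=\pi^\tau(n_i)/\pi^0(n_i)$. The term-by-term calculation of \cite{BGW97} predicts that $n_i$ has law $\pi^\tau$ when $d=\infty$.

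\begin{Proposition}\label{prop:two}
For every $d\ge1$ and even $L\ge4$, there are a half-filled two-orbital Fermi sea and a value $\tau\in[0,5/7]$ for which the expected fraction of sites in a Hund state exceeds its probability under $\pi^\tau$ by more than $1/8$.
\end{Proposition}

\begin{Remark}
The condition $K_{a\bar a}=0$ can be arranged by rotating the spin axis at each site. Thus Theorem~\ref{thm:main} covers magnetically ordered, disordered and thermal states $\omega$. After a particle--hole transformation of the down spins, its first bound also covers BCS states that conserve $S^z$ and have no on-site pairing. We do not obtain the optimal exponent $c$; corrections to local quantities are expected to be of order $1/d$. At $g=0$ we obtain no rate, and we do not treat paired states, inhomogeneous densities or the covariance $\chi$.
\end{Remark}

\subsection{Related literature}

The Gutzwiller wave function was evaluated in one dimension in \cite{MV88}. For $d=\infty$, the calculation of \cite{MV88,MV89} was extended to correlation functions by van Dongen, Gebhard and Vollhardt \cite{vDGV89}, and \eqref{eq:RPA} is a formula of that type. Gebhard \cite{Ge90} introduced the parametrization \eqref{eq:W}, in which every diagram for the self-energy vanishes individually as $d\to\infty$. B\"unemann, Gebhard and Weber \cite{BGW97} carried this over to several orbitals. The same factors appear in slave-boson theory \cite{KR86} and, at full projection, in the renormalized mean-field theory of the $t$--$J$ model \cite{ZGRS88}. The derivations for $d=\infty$ proceed order by order. To our knowledge, their conclusion has not previously been proved.

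The closest rigorous work is that of Petrica \cite{P26}. Using Asano contraction \cite{A70}, he proved a Lee--Yang theorem for the norm of partially projected spin-$\frac12$ Gaussian states. He deduced analyticity of the free energy and bounds on spin susceptibilities for $g>0$, and noted that the Lee--Yang property can fail for more flavours. These results exclude phase transitions in the one-band state but do not compute its expectation values. Our Lemma~\ref{lem:zero} is a version of his theorem that allows complex perturbations of the density matrix, and it is proved by the same contraction.

The use of a zero-free region to extend a perturbative result goes back to Yang and Lee \cite{YL52}. The auxiliary spins of Section~\ref{sec:weak} are a form of Hirsch's transformation \cite{H83}. The lower bound in Lemma~\ref{lem:stable} is of the type proved by Anari and Oveis Gharan \cite{AO17} and by Straszak and Vishnoi \cite{SV17}, and we follow their capacity method. The new ingredients are the volume-independent estimate of Lemma~\ref{lem:weak} and the one-sided perturbation argument that reaches $g=0$.

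\subsection{Outline of the proof}

\begin{itemize}
\item[(i)] The norm $Z$ is a sum of principal minors of $M$. Its logarithmic gradient with respect to $M$ is a matrix $S$, the self-energy. The error in the Gutzwiller approximation is an explicit expression in $S$.
\item[(ii)] For small $x$, we write $S$ as an average of resolvents under a high-temperature measure on auxiliary Ising spins. A Poincar\'e inequality gives a closed bound on the $\ell^4$ norms of the rows of the resolvent. It follows that $\|S\|_{\mathrm{op}}=O(\eps)$.
\item[(iii)] The norm has no zeros in a complex neighbourhood of the path $\tau x$, $0\le\tau\le1$, and this persists when $M$ is perturbed. Hence $S$ is bounded and analytic along the path, and the estimate of (ii) propagates to $\tau=1$.
\item[(iv)] The neighbourhood in (iii) shrinks as $g\to0$. For $g\le1$, however, $\log Z$ is concave along positive semidefinite perturbations of $M$, and it obeys a Bethe lower bound. Together these bound the error from one side. Conservation of particle number supplies the other side.
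\end{itemize}

\section{Preliminaries}

\subsection{A determinantal partition function}

Let $A$ be a complex matrix indexed by modes, with principal submatrices $A_J$. Define a linear functional $\cE_A$ on functions of the occupation numbers by $\cE_A[\prod_{a\in J}\tn_a]=\det A_J$. By multilinearity,
\begin{equation}\label{eq:shift}
\cE_A\Big[\prod_{a\in J}(\tn_a+b_a)\Big]=\det(A+\diag b)_J .
\end{equation}
Wick's theorem shows that $\cE_M$ agrees with $\omega$. For complex vectors $x=(x_i)$ and $h=(h_a)$, set
\begin{equation}\label{eq:cZ}
\begin{aligned}
\cZ(A;x,h)&=\cE_A\Big[\prod_i\big((1+h_{i\up}\tn_{i\up})(1+h_{i\dn}\tn_{i\dn})+x_i\tn_{i\up}\tn_{i\dn}\big)\Big]\\
&=\prod_i\big(1+x_i\partial_{\zeta_{i\up}}\partial_{\zeta_{i\dn}}\big)\det(I+A\diag\zeta)\Big|_{\zeta=h}.
\end{aligned}
\end{equation}
We omit $h$ when it is zero. For $T\subseteq\Lambda$ write $\hat T=T\times\{\up,\dn\}$ and $x^T=\prod_{i\in T}x_i$. Then $\cZ(A;x)=\sum_Tx^T\det A_{\hat T}$ and $Z=\cZ(M;x)$. Where $\cZ(A;x)\ne0$, define
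\begin{equation}\label{eq:S}
S=\frac{1}{\cZ(A;x)}\sum_Tx^T\adj(A_{\hat T}),\qquad \bar G=A-ASA,\qquad y_i=\partial_{x_i}\log\cZ(A;x).
\end{equation}
Each adjugate is padded with zeros. Thus the derivative of $\log\cZ$ in a matrix direction $A'$ is $\Tr(SA')$. If $A$ is Hermitian and $x$ is real, then $S$ is Hermitian.

For $A_h=(I+A\diag h)^{-1}A$, the second line of \eqref{eq:cZ} gives
\begin{equation}\label{eq:field}
\cZ(A;x,h)=\det(I+A\diag h)\,\cZ(A_h;x),\qquad\text{and so}\qquad \partial_{h_a}\log\cZ(A;x,h)=\bar G(A_h;x)_{aa}.
\end{equation}

\subsection{Expectation values in terms of the self-energy}

Suppose that $Z>0$ and $\pi_i(1,0)\pi_i(0,1)>0$ for all $i$. Fix a mode $a$ at site $i$, and let $W_a(s,t)$ be the value of $W_i$ at $n_a=s$, $n_{\bar a}=t$. Set
\[
\Delta_i=\sqrt{W_a(1,1)W_a(0,0)}+\sqrt{W_a(1,0)W_a(0,1)},\quad
\lambda_a^s=\frac{\sqrt{W_a(s,0)W_a(s,1)}}{\Delta_i},\quad m_a=(1-\alpha_a)\lambda^0_a-\alpha_a\lambda_a^1.
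\]
For $t\in\{0,1\}$, substituting these definitions gives
\begin{equation}\label{eq:local}
\sqrt{W_a(1,t)W_a(0,t)}=\lambda_a^0W_a(1,t)+\lambda_a^1W_a(0,t)=\lambda_a^0+\lambda_a^1+x_im_a(t-\alpha_{\bar a}).
\end{equation}
Averaging over $t\sim\mathrm{Bernoulli}(\alpha_{\bar a})$ shows that $r_a=\lambda_a^0+\lambda_a^1$. Regarding $r,m,\lambda^0,\lambda^1$ as diagonal matrices, we define
\begin{equation}\label{eq:Y}
Y=Mr-m=K\lambda^1-(I-K)\lambda^0.
\end{equation}
For an operator $O$ at site $i$, let $\omega^{(i)}(O)=Z^{-1}\omega(O\prod_{j\ne i}W_j)$. The next lemma is a finite-volume form of the representations in \cite{MV88,Ge90}.

\begin{Lemma}\label{lem:rep}
Let $S,\bar G,y$ be evaluated at $(M;x)$, and let $a$ be a mode at site $i$.
\begin{enumerate}[label=(\alph*)]
\item $\omega^{(i)}(1)=1-x_iy_i$, $\ \omega^{(i)}(\tn_a)=\bar G_{aa}$, $\ \omega^{(i)}(\tn_a\tn_{\bar a})=y_i$, and $\omega^{(i)}(c_a^*c_{\bar a})=\bar G_{\bar aa}$.
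\item If $b$ is at a site $j\ne i$, then $\gamma_{ba}-\gamma^{\GA}_{ba}=-(Y^*SY)_{ba}$.
\item $(Y^*SY)_{aa}=\langle f_a(n_i)\rangle$, where $f_a=-r_a^2\tn_a+x_i\Delta_i^{-2}\tn_{\bar a}W_a(n_a,1-n_{\bar a})$. Moreover, $\E_{\pi_i}f_a=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $a,b\notin J$, let $[b|a;J]$ be the minor of $M$ with rows $(b,J)$ and columns $(a,J)$. When $a\ne b$, Wick's theorem gives $\omega(c_a^*c_b\prod_{u\in J}\tn_u)=[b|a;J]$. The bordered determinant formula states that $[b|a;J]=M_{ba}\det M_J-(M\adj(M_J)M)_{ba}$. The right side vanishes if $a$ or $b$ lies in $J$. Summing over $J=\hat T$ with weights $x^T$ proves the two formulas in (a) that involve $\bar G$. The other two hold because $Z$ is affine in $x_i$.

For (b), equation \eqref{eq:local} gives $W_i^{1/2}c_a^*W_i^{1/2}=c_a^*(r_a+x_im_a\tn_{\bar a})$. Hence $Z\gamma_{ba}$ is the sum of four terms. With $T$ ranging over subsets of $\Lambda\setminus\{i,j\}$, the bordered determinant formula and Cramer's rule give
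\begin{align*}
\sum_Tx^T[b|a;\hat T]&=Z\bar G_{ba},&
x_i\sum_Tx^T[b|a;\hat T\cup\{\bar a\}]&=Z(MS)_{ba},\\
x_j\sum_Tx^T[b|a;\hat T\cup\{\bar b\}]&=Z(SM)_{ba},&
x_ix_j\sum_Tx^T[b|a;\hat T\cup\{\bar a,\bar b\}]&=-ZS_{ba}.
\end{align*}
Therefore $\gamma_{ba}=(r\bar Gr+rMSm+mSMr-mSm)_{ba}=(rMr-Y^*SY)_{ba}$.

For (c), we read from \eqref{eq:S} and part (a) that
\[
(MSM)_{aa}=-\omega^{(i)}(\tn_a),\qquad (MS)_{aa}=(SM)_{aa}=x_i\,\omega^{(i)}(\tn_a\tn_{\bar a}),\qquad S_{aa}=x_i\,\omega^{(i)}(\tn_{\bar a}).
\]
So $(Y^*SY)_{aa}=\omega^{(i)}(\phi)$, where
\[
\phi=-r_a^2\tn_a-2r_am_ax_i\tn_a\tn_{\bar a}+m_a^2x_i\tn_{\bar a}=-r_a^2\tn_aW_i+x_i\tn_{\bar a}(r_a\tn_a-m_a)^2.
\]
Since $(r_a\tn_a-m_a)^2=(\lambda_a^{n_a})^2$, we have $\phi=W_if_a$. The first expression for $\phi$ has mean zero under $\pi_i^0$, so $\E_{\pi_i}f_a=0$.
\end{proof}

\subsection{Notation and conventions}

For matrices, $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_{\mathrm{tr}}$ are the operator, Frobenius and trace norms. We write $\|A\|_{\infty\to\infty}=\max_a\sum_b|A_{ab}|$ and $\|A\|_{(4)}=\max_a(\sum_b|A_{ab}|^4)^{1/4}\le\|A\|$. For sites $i,j$, the symbol $A_{ij}$ denotes a $2\times2$ block, and $A_{i\cdot}$ denotes the two rows at site $i$. The \emph{off-site part} of $A$ is obtained by setting the blocks $A_{ii}$ to zero. Shannon entropy is $\Ent$ and relative entropy is $\KL$. The constants $C,c>0$ may change between occurrences, and they never depend on $N$ or $\eps$.

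\section{Proof of the main results}

We state three lemmas, which are proved in Sections~\ref{sec:zero}--\ref{sec:stable}, and deduce Theorems~\ref{thm:main} and~\ref{thm:full} from them. Corollary~\ref{cor:lattice} and Proposition~\ref{prop:two} are proved in Appendix~\ref{app:lattice}.

\begin{Lemma}\label{lem:zero}
Under Assumption~\ref{as}(b), there is $\rho=\rho(\kappa)>0$ with the following property. If $A,x',h$ are complex and
\[
\|A-M\|\le\rho,\qquad\|h\|_\infty\le\rho,\qquad\|x'-\tau x\|_\infty\le\rho\ \text{ for some }\tau\in[0,1],
\]
then $\cZ(A;x',h)\ne0$.
\end{Lemma}

\begin{Lemma}\label{lem:weak}
There are absolute constants $\theta_0\in(0,1/2]$ and $C$ such that the following holds. Let $A$ be Hermitian with $\|A\|\le2$, and let $x$ be real with $\|x\|_\infty\le\theta_0$. Then $\cZ(A;x)>0$. If $\Sigma$ is the block diagonal matrix with blocks $x_i\adj(\bar G_{ii})$, then
\[
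\|S\|\le C\|A\|_{(4)},\qquad \|S-\Sigma\|+\max_i|y_i|\le C\|A\|_{(4)}^2.
\]
\end{Lemma}

Call $w:\{0,1\}^2\to[0,\infty)$ \emph{repulsive} if $w(0,0)w(1,1)\le w(1,0)w(0,1)$. A nonnegative function of the form $1+x(s_1-b_1)(s_2-b_2)$ is repulsive exactly when $x\le0$.

\begin{Lemma}\label{lem:stable}
\begin{enumerate}[label=(\alph*)]
\item Let $0\preceq K'\preceq I$ have diagonal entries in $(0,1)$, and let the functions $w_i$ be repulsive. Let $\mu_i$ be any law on $\{0,1\}^2$ whose means are the diagonal entries of $K'$ at site $i$, and let $\mu_i^0$ be the product of its marginals. Then
\[
\log\omega_{K'}\Big(\prod_iw_i(n_i)\Big)\ge\sum_i\Big(\E_{\mu_i}\log w_i-\KL(\mu_i\|\mu_i^0)\Big).
\]
\item If $A$ is Hermitian, $A'\succeq0$ and all $x_i\le0$, then the polynomial $t\mapsto\cZ(A+tA';x)$ has only real roots or is identically zero.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
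Constants in this proof depend only on $\kappa$. We have $\|x\|_\infty+\|Y\|\le C$, $\|M\|\le1$, and
\begin{equation}\label{eq:row}
\sum_b|M_{ab}|^2=(K^2)_{aa}-\alpha_a^2\le v_a,\qquad\text{so}\qquad\|M\|_{(4)}^2\le\eps.
\end{equation}

\emph{Step 1: Bounds in the complex domain.} An affine function with no zeros in a disc of radius $\rho/2$ has logarithmic derivative at most $2/\rho$ in modulus at the centre. The function $\cZ$ is affine in each $x_i$, in each $h_a$, and along each rank-one direction in $A$. Hence, at any point that satisfies the conditions of Lemma~\ref{lem:zero} with $\rho/2$ in place of $\rho$,
\begin{equation}\label{eq:apriori}
|\partial_{x_i}\log\cZ|\le 2/\rho,\qquad|\partial_{h_a}\log\cZ|\le2/\rho,\qquad\text{and}\quad \|S\|\le2/\rho\ \text{ when }h=0.
\end{equation}
Let $\Omega=\{\tau\in\mathbb C:\operatorname{dist}(\tau,[0,1])<\rho'\}$, where $\rho'=\rho'(\kappa)\le\kappa/2$ satisfies $\rho'\|x\|_\infty\le\rho/4$. Then $S(M;\tau x)$ and $y_i(M;\tau x)$ are analytic and bounded by $C$ on $\Omega$.

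\emph{Step 2: The self-energy.} Choose $\tau_0=\tau_0(\kappa)\in(0,1)$ with $\tau_0\|x\|_\infty\le\theta_0/2$. For $\tau\in[0,\tau_0]$, apply Lemma~\ref{lem:weak} to $(M;\tau x)$. Since $M_{ii}=0$, we have $\bar G_{ii}=-(MSM)_{ii}$, and so $\|\Sigma\|\le\|S\|/2$. With \eqref{eq:row}, this gives $\|S\|+\max_i|y_i|\le C\eps$. Now apply Lemma~\ref{lem:two} to $y_i$ and to the matrix elements of $S$ between unit vectors. We obtain
\begin{equation}\label{eq:Ssmall}
\|S(M;\tau x)\|+\max_i|y_i(M;\tau x)|\le C\eps^c\qquad\text{for all }\tau\in[0,1].
\end{equation}

\emph{Step 3: The first bound.} We have $\log Z=\int_0^1\sum_ix_iy_i(M;\tau x)\,d\tau$, so $|\log Z|\le CN\eps^c$.

The indicator $\1(n_i=s)$ equals $\pi_i^0(s)$ plus a combination of $\tn_{i\up}$, $\tn_{i\dn}$ and $\tn_{i\up}\tn_{i\dn}$ with bounded coefficients. By Lemma~\ref{lem:rep}(a) and \eqref{eq:Ssmall},
\[
\langle\1(n_i=s)\rangle=W_i(s)\,\omega^{(i)}(\1(n_i=s))=\pi_i(s)+O(\eps^c).
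\]
Likewise $\gamma_{\bar aa}=\sqrt{W_a(1,0)W_a(0,1)}\,\bar G_{\bar aa}=O(\eps^c)$. Thus the on-site blocks of $\gamma-\gamma^{\GA}$ are $O(\eps^c)$. By Lemma~\ref{lem:rep}(b), its off-site part has norm at most $2\|Y\|^2\|S\|\le C\eps^c$.

\emph{Step 4: The covariance.} Suppose that $K$ conserves spin. By \eqref{eq:row}, the absolute sum of row $a$ of $XB$ is at most
\[
|x_i|v_{\bar a}=\big|\pi_i(n_{\bar a}=1\mid n_a=1)-\pi_i(n_{\bar a}=1\mid n_a=0)\big|\le1-\kappa.
\]
Hence the matrices $\Pi_\tau=B(I+\tau XB)^{-1}$ and $(I+\tau BX)^{-1}=I-\tau\Pi_\tau X$ are analytic on $\Omega$ and bounded in $\|\cdot\|_{\infty\to\infty}$. Note that $\Pi_\tau=(I+\tau BX)^{-1}B$.

Fix real vectors $h=(h_a)$ and $k=(k_i)$ with entries in $[-1,1]$. Let $u(\tau,t)$ and $y(\tau,t)$ be the gradients of $\log\cZ$ with respect to its third and second arguments, evaluated at $(M;\tau x+tk,th)$. By \eqref{eq:apriori}, their entries are analytic and bounded for $\tau\in\Omega$ and $|t|<\rho/4$.

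Let $\tau\in[0,\tau_0]$ and $t\in[0,t_0]$, with $t_0=t_0(\kappa)$ small. The Hermitian matrix $A=M_{th}$ equals $M-tM\diag(h)M+O(t^2)$ in operator norm, so $\|A\|_{(4)}\le\sqrt\eps+Ct$. Apply Lemma~\ref{lem:weak} to $(A;\tau x+tk)$. By \eqref{eq:field}, $u_a=\bar G_{aa}$. By spin conservation, $\Sigma$ is diagonal with $\Sigma_{aa}=(\tau x_i+tk_i)u_{\bar a}$. The lemma shows that $\|u\|_\infty$ and $\|\Sigma\|$ are $O(\sqrt\eps+t)$, and that $ASA=M\Sigma M+O(\eps+t^2)$. Taking the diagonal of $\bar G=A-ASA$ gives, entrywise,
\[
u=-tBh-\tau BXu+O(\eps+t^2).
\]
Thus $u(\tau,t)=-t\Pi_\tau h+O(\eps+t^2)$, and the lemma also gives $y(\tau,t)=O(\eps+t^2)$.

Compare $t=0$ with $t=t_0\sqrt\eps$, and bound second derivatives in $t$ by Cauchy's estimate. This shows that the entries of $\partial_tu(\tau,0)+\Pi_\tau h$ and of $\partial_ty(\tau,0)$ are $O(\sqrt\eps)$ for $\tau\in[0,\tau_0]$. These entries are bounded and analytic on $\Omega$, so by Lemma~\ref{lem:two} they are $O(\eps^c)$ at $\tau=1$. Since $h$ and $k$ were arbitrary, the Hessian $\mathcal H$ of $\log\cZ(M;x,h)$ in the variables $(h,x)$, taken at $h=0$, satisfies
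\begin{equation}\label{eq:hess}
\Big\|\mathcal H+\begin{pmatrix}\Pi_1&0\\0&0\end{pmatrix}\Big\|_{\infty\to\infty}\le C\eps^c.
\end{equation}

If $a,b$ are at different sites, then $\chi_{ab}$ is the mixed derivative of $\log\omega(P^2(1+s\tn_a)(1+s'\tn_b))$ at $s=s'=0$. Expand $W_i(1+s\tn_a)$ in the orthogonal basis $1,\tn_{i\up},\tn_{i\dn},\tn_{i\up}\tn_{i\dn}$ of $L^2(\pi_i^0)$. This identifies it with the local factor in \eqref{eq:cZ}, with $h_{a'}=s\Theta_{aa'}/v_{a'}$ for the two modes $a'$ at site $i$, and with $x_i$ replaced by a polynomial $x_i+O(s)$. By the chain rule and \eqref{eq:hess}, the off-site part of $\chi-\chi^{\GA}$ is $O(\eps^c)$ in $\|\cdot\|_{\infty\to\infty}$. On site, Step 3 gives $\chi_{ii}=\Theta_{ii}+O(\eps^c)$, while every entry of $\Pi_1=(I+BX)^{-1}B$ is $O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\pi_i=\pi$ be the law with $\pi(1,1)=\delta$, and write $x$ for the common value of the $x_i$. Since $g\le1$, we have $\delta\le\alpha_\up\alpha_\dn$. It follows from this and \eqref{eq:GA} that
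\begin{equation}\label{eq:range}
x\le0,\qquad\pi(1,0),\pi(0,1)\ge\kappa^2,\qquad\pi(0,0)\ge\delta,\qquad \kappa^4g^2\le\delta\le g.
\end{equation}
Lemma~\ref{lem:stable}(a) with $w_i=W_i$ and $\mu_i=\pi$ gives $Z\ge1$. The vector $P\Phi$ is a multiple of $\Psi_g$ also when $g=0$. (If $\alpha_\up+\alpha_\dn=1$, a configuration without doubly occupied sites has no empty sites.) Hence $\Psi_g\ne0$. Below, $o(1)$ tends to zero as $\eps\to0$, uniformly in $g$, $N$ and $\Phi$.

\emph{Step 1: The double occupancy and the norm.} Fix $g_0>0$. For $g\in[g_0,1]$, Theorem~\ref{thm:main} applies by \eqref{eq:range}, and $\langle D\rangle/N=\delta+o(1)$. The expectation $\langle D\rangle$ is nondecreasing in $g\in[0,1]$. So for $g\le g_0$, both $\langle D\rangle/N$ and $\delta$ are at most $g_0+o(1)$. Since $g_0$ is arbitrary, $\langle D\rangle/N=\delta+o(1)$ for all $g$. The two particle numbers are fixed, so
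\begin{equation}\label{eq:avg}
\frac1N\sum_i\langle\1(n_i=s)\rangle=\pi(s)+o(1)\qquad\text{for every }s\in\{0,1\}^2.
\end{equation}
For $\tau\in(0,1)$ we have $\tau W_i\le1-\tau+\tau W_i$, and hence $Z\le\tau^{-N}\cZ(M;\tau x)$. The parameter $\tau x$ corresponds to the law $(1-\tau)\pi^0+\tau\pi$, whose entries are at least $(1-\tau)\kappa^2$. Applying Theorem~\ref{thm:main} and then letting $\tau\to1$ gives
\begin{equation}\label{eq:upper}
\log Z\le o(1)N.
\end{equation}

It remains to bound the off-site part of $\gamma-\gamma^{\GA}$, since $\gamma_{a\bar a}=0$ by spin conservation. Fix $\kappa'>0$.

\emph{Step 2: The case $\pi(0,0)<\kappa'$.} Let $a$ be a mode at site $i$, and let $\psi=\sum_bf_bc_b$ for a unit vector $f$ that vanishes at site $i$. Then $\|\psi\|=1$, and $\psi$ anticommutes with $c_a^*(1-n_{\bar a})$. By Cauchy--Schwarz,
\[
|\langle c_a^*\psi\rangle|\le|\langle c_a^*n_{\bar a}\psi\rangle|+|\langle\psi\,c_a^*(1-n_{\bar a})\rangle|\le\langle n_an_{\bar a}\rangle^{1/2}+\langle(1-n_a)(1-n_{\bar a})\rangle^{1/2}.
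\]
Take the supremum over $f$, square, and sum over $a$. By \eqref{eq:range} and \eqref{eq:avg}, we get $N^{-1}\sum_{a\ne b}|\gamma_{ab}|^2\le8\kappa'+o(1)$. Also $r_a^2\le C(\kappa)\kappa'$, so \eqref{eq:row} gives a similar bound for $\gamma^{\GA}$. In this case, therefore,
\begin{equation}\label{eq:corner}
\frac1N\sum_{a\ne b}|\gamma_{ab}-\gamma_{ab}^{\GA}|^2\le C(\kappa)\kappa'+o(1).
\end{equation}

\emph{Step 3: A perturbed lower bound when $\pi(0,0)\ge\kappa'$.} From now on, constants and $o(1)$ may depend on $\kappa$ and $\kappa'$. Let $0\preceq Q\preceq I$ and $A'=YQY^*$. We claim that for some $t_0=t_0(\kappa,\kappa')>0$,
\begin{equation}\label{eq:lower}
\cZ(M+tA';x)\ge e^{-Ct^2N}\qquad\text{for }t\in[0,t_0].
\end{equation}

We have $\lambda_a^0\le C$ and $(\lambda_a^1)^2\le C\delta$. So \eqref{eq:Y} gives $0\preceq A'\preceq YY^*\preceq C_1(I-K)+C_1\delta I$ for some constant $C_1$. For $t\le1/C_1$, set $b=1+C_1t\delta$ and $K'=(K+tA')/b$. Then $0\preceq K'\preceq I$ and $K'_{aa}=\alpha_a+O(t)$. By \eqref{eq:shift},
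\[
\cZ(M+tA';x)=\omega_{K'}\Big(\prod_iw(n_i)\Big),\qquad w(s)=1+xb^2\Big(s_\up-\frac{\alpha_\up}{b}\Big)\Big(s_\dn-\frac{\alpha_\dn}{b}\Big).
\]
The function $w$ differs from $W_i$ by $O(t\delta)$. We have $W_i(1,1)\ge\delta$, and the other three values of $W_i$ are at least $c$. So for small $t$, the function $w$ is nonnegative, and hence repulsive.

Let $\bar\pi^0$ be the product law with means $\alpha_\up/b$ and $\alpha_\dn/b$. Then $\bar\pi=w\bar\pi^0$ is a probability law with the same means. Let $\mu_i$ have the means prescribed by $K'$, and let $\mu_i(1,1)=\bar\pi(1,1)$. The other three entries of $\bar\pi$ are at least $c$, and they differ from those of $\mu_i$ by $O(t)$. Thus $\mu_i$ is a probability law for small $t$, and
\[
\E_{\mu_i}\log w-\KL(\mu_i\|\mu_i^0)=\KL(\mu_i^0\|\bar\pi^0)-\KL(\mu_i\|\bar\pi)\ge-Ct^2.
\]
Lemma~\ref{lem:stable}(a) now gives \eqref{eq:lower}.

\emph{Step 4: Conclusion.} By Lemma~\ref{lem:stable}(b) and \eqref{eq:lower}, the function $t\mapsto\log\cZ(M+tA';x)$ is concave on $[0,t_0]$. Its derivative at zero is $\Tr(QF)$, where $F=Y^*SY$ is Hermitian. Using \eqref{eq:upper} and \eqref{eq:lower},
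\[
\Tr(QF)\ge\frac{\log\cZ(M+tA';x)-\log Z}{t}\ge-\Big(Ct+\frac{o(1)}t\Big)N\qquad\text{for all }t\in(0,t_0].
\]
Take $Q$ to be the projection onto the negative eigenspaces of $F$, and optimize over $t$. This shows that the negative part $F_-$ has trace $o(1)N$.

The functions $f_a$ in Lemma~\ref{lem:rep}(c) are bounded, have mean zero under $\pi$, and depend on $a$ only through its spin. So \eqref{eq:avg} gives $\Tr F=o(1)N$. Therefore $\|F\|_{\mathrm{tr}}=\Tr F+2\Tr F_-=o(1)N$.

By Lemma~\ref{lem:rep}(b), the off-site part of $\gamma-\gamma^{\GA}$ has trace norm at most $2\|F\|_{\mathrm{tr}}$. Its operator norm is bounded because $0\preceq\gamma\preceq I$. Hence its squared Frobenius norm is $o(1)N$. Combining this with \eqref{eq:corner} and letting $\kappa'\to0$ proves the theorem.
\end{proof}

\section{The zero-free region}\label{sec:zero}

This section proves Lemma~\ref{lem:zero}. Every polynomial $f(\zeta_1,\zeta_2)=f_0+f_1\zeta_1+f_2\zeta_2+f_{12}\zeta_1\zeta_2$ can be written uniquely as
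\[
f(\zeta)=\sum_{s\in\{0,1\}^2}p(s)\big(1+\zeta_1(2s_1-1)\big)\big(1+\zeta_2(2s_2-1)\big)
\]
with complex weights $p(s)$. For $w:\{0,1\}^2\to\mathbb C$, set $[w,f]=\sum_sp(s)w(s)$.

\begin{Lemma}\label{lem:asano}
There is $\rho_1=\rho_1(\kappa)\in(0,1)$ such that $[w,f]\ne0$ whenever $f$ has no zeros in $\{|\zeta_1|,|\zeta_2|<1-\rho_1\}$ and every value of $w$ is within distance $\rho_1$ of $[\kappa,\kappa^{-2}]$.
\end{Lemma}

\begin{proof}
First let $w$ be positive, and let $f$ have no zeros in the open unit bidisc. Under the substitution $z_l=(1+\zeta_l)/(1-\zeta_l)$, the condition on $f$ says that $\sum_sp(s)z_1^{s_1}z_2^{s_2}\ne0$ when $\operatorname{Re}z_1,\operatorname{Re}z_2>0$. It is therefore preserved when $p(s)$ is multiplied by $b_1^{s_1}b_2^{s_2}$ with $b_1,b_2>0$. Any positive $w$ has the form
\[
w(s)=b_0\,b_1^{s_1}b_2^{s_2}\big(1+\theta(2s_1-1)(2s_2-1)\big),\qquad b_0,b_1,b_2>0,\quad|\theta|<1.
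\]
So we may assume that $b_0=b_1=b_2=1$, and then $[w,f]=f_0+\theta f_{12}$. The polynomial $f(\zeta,\zeta)$ has no zeros in the open unit disc, so $f_0\ne0$ and $|f_{12}|\le|f_0|$. Thus $[w,f]\ne0$.

If the lemma failed, there would be counterexamples with $\rho_1\to0$, normalized so that $f_0=1$. Their coefficients satisfy $|f_1|,|f_2|,|f_{12}|^{1/2}\le(1-\rho_1)^{-1}$, so a subsequence converges. The limit of $w$ is positive. By Hurwitz's theorem, the limit of $f$ has no zeros in the open unit bidisc. This contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Take $\rho=\rho_1/4$. Let $w_i$ be the local factor in \eqref{eq:cZ} with parameters $x',h$. It is within $4\rho$ of $1-\tau+\tau W_i$, which takes values in $[\kappa,\kappa^{-2}]$.

The matrix $\Xi=2(A+\diag\alpha)-I$ is within $2\rho$ of $2K-I$, so $\|\Xi\|\le1+2\rho$. By \eqref{eq:shift},
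\[
\cE_A\Big[\prod_a\big(1+\zeta_a(2n_a-1)\big)\Big]=\det(I+\Xi\diag\zeta).
\]
This has no zeros when all $|\zeta_a|<1-\rho_1$. Now replace the two factors at site $i$ by $w_i(n_i)$, one site at a time. For fixed values of the remaining variables, each replacement is the map $f\mapsto[w_i,f]$. By Lemma~\ref{lem:asano}, the result has no zeros in the same polydisc in the remaining variables. After $N$ replacements we obtain $\cZ(A;x',h)\ne0$.
\end{proof}

\section{The self-energy at weak coupling}\label{sec:weak}

This section proves Lemma~\ref{lem:weak}. All constants here are absolute, and $t=\|x\|_\infty^{1/2}$ is small.

\subsection{Auxiliary spins}

For $\xi\in\{\pm1\}^\Lambda$, let $\Gamma=\Gamma(\xi)$ be the diagonal matrix with entries $\sqrt{|x_i|}\,\xi_i$ at $(i,\up)$ and $\operatorname{sgn}(x_i)\sqrt{|x_i|}\,\xi_i$ at $(i,\dn)$. Thus $\det\Gamma_{ii}=x_i$. Define
\[
w(\xi)=\det(I+A\Gamma),\qquad R=(I+A\Gamma)^{-1},\qquad G=RA.
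\]
For $t\le1/4$, the weight $w$ is positive, $G$ is Hermitian, $\|R\|\le2$ and $\|G\|\le4$. Expanding in principal minors shows that $\cZ(A;x)$ is the uniform average of $w$. In particular it is positive.

Let $\nu$ be the probability measure proportional to $w$, and write $\E$ for its expectation. Differentiating in $A$ and using $R=I-A\Gamma R$ gives
\begin{equation}\label{eq:means}
S=\E[\Gamma R],\qquad\E R=I-AS,\qquad\E G=\bar G.
\end{equation}

\begin{Lemma}\label{lem:SD}
For each site $i$, we have $S_{i\cdot}=x_i\E[\adj(G_{ii})R_{i\cdot}]$ and $y_i=\E\det G_{ii}$.
\end{Lemma}

\begin{proof}
Let a superscript $\circ$ denote a quantity computed with $\Gamma_{ii}$ replaced by zero, and let $E=I+G^\circ_{ii}\Gamma_{ii}$. Then $w=w^\circ\det E$, $R_{i\cdot}=E^{-1}R^\circ_{i\cdot}$ and $G_{ii}=E^{-1}G^\circ_{ii}$. On $2\times2$ matrices, the adjugate is linear and reverses products. Hence
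\[
w\,\Gamma_{ii}R_{i\cdot}=w^\circ\big(\Gamma_{ii}+x_i\adj G_{ii}^\circ\big)R^\circ_{i\cdot},\qquad
w\adj(G_{ii})R_{i\cdot}=w^\circ\adj(G^\circ_{ii})R^\circ_{i\cdot}.
\]
Averaging over $\xi_i$ removes the term $\Gamma_{ii}$, which proves the first identity. The average of $w$ over $\xi_i$ is $w^\circ(1+x_i\det G_{ii}^\circ)$, and $w^\circ\det G_{ii}^\circ=w\det G_{ii}$. This proves the second.
\end{proof}

\subsection{Concentration of the resolvent}

Let $\xi^j$ be $\xi$ with its $j$th spin flipped, and let $E_j=-2\Gamma_{jj}(\xi)$. Then
\begin{equation}\label{eq:flip}
\frac{w(\xi^j)}{w(\xi)}=\det(I+G_{jj}E_j),\qquad G(\xi^j)-G(\xi)=-G_{\cdot j}E_j(I+G_{jj}E_j)^{-1}G_{j\cdot},
\end{equation}
where the right sides are evaluated at $\xi$. For $i\ne j$, flipping $\xi_j$ therefore changes $G_{ii}$ by at most $Ct\|G_{ij}\|^2$. It changes the conditional log-odds of $\xi_i$ by at most $Ct^2\|G_{ij}\|^2$. Since $\sum_i\|G_{ij}\|^2\le2\|G\|^2$ for every $\xi$, Lemma~\ref{lem:poincare} applies to $\nu$ when $t$ is small.

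\begin{Lemma}\label{lem:ipr}
Let $\beta=\max_a\E\sum_b|G_{ab}|^4$. For small $t$, we have $\beta\le16\|\bar G\|_{(4)}^4$, and $\Var(G_{ab})\le C\beta$ for all $a,b$.
\end{Lemma}

\begin{proof}
Let $p_{aj}=\sum_\sigma|G_{a,(j,\sigma)}|^2$. The row and column sums of the matrix $p$ are at most $32$, so $\|p\|\le32$. In the notation of Lemma~\ref{lem:poincare}, equation \eqref{eq:flip} gives $|\nabla G_{ab}|^2\le Ct^2(pp^\top)_{ab}$. The variance bound follows from that lemma and Cauchy--Schwarz. Moreover,
\[
\sum_b|\nabla G_{ab}|^4\le Ct^4\|p\|^2\sum_jp_{aj}^2\le Ct^4\sum_b|G_{ab}|^4.
\]
The fourth moment bound in Lemma~\ref{lem:poincare} then gives
\[
\E\sum_b|G_{ab}|^4\le8\sum_b|\bar G_{ab}|^4+8\sum_b\E|G_{ab}-\bar G_{ab}|^4\le8\|\bar G\|_{(4)}^4+Ct^4\beta.
\]
Take the maximum over $a$, and choose $t$ so small that $Ct^4\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $f$ be a unit vector. By Lemma~\ref{lem:SD},
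\[
\big((S-\Sigma\,\E R)f\big)_i=x_i\E\big[\adj(G_{ii}-\bar G_{ii})(Rf)_i\big].
\]
By Cauchy--Schwarz and Lemma~\ref{lem:ipr}, the squared norm of this two-component vector is at most $Ct^4\beta\,\E\|(Rf)_i\|^2$. Summing over $i$ gives
\begin{equation}\label{eq:closed}
\|S-\Sigma\,\E R\|\le Ct^2\beta^{1/2}.
\end{equation}
We also have $\|\Sigma\|\le Ct^2\beta^{1/4}$ and $\beta\le4^4$. Hence $\|S\|\le Ct^2\beta^{1/4}$. By Lemma~\ref{lem:ipr} and $\bar G=A-ASA$,
\[
\beta^{1/4}\le2\|A\|_{(4)}+8\|S\|\le2\|A\|_{(4)}+Ct^2\beta^{1/4}.
\]
So $\beta^{1/4}\le4\|A\|_{(4)}$ for small $t$, which proves the bound on $\|S\|$. By \eqref{eq:means} and \eqref{eq:closed},
\[
\|S-\Sigma\|\le2\|\Sigma\|\|S\|+Ct^2\beta^{1/2}\le C\beta^{1/2}.
\]
Finally, Lemma~\ref{lem:SD} gives $|y_i|\le\E\|G_{ii}\|^2\le C\beta^{1/2}$.
\end{proof}

\section{Repulsive correlators and stable polynomials}\label{sec:stable}

This section proves Lemma~\ref{lem:stable}, using the facts on stable polynomials collected in Lemma~\ref{lem:facts}. We begin with an inequality for a single site.

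\begin{Lemma}\label{lem:site}
Let $f$ and $w$ be repulsive functions on $\{0,1\}^2$, and let $\mu$ be a law with means $b_1,b_2\in(0,1)$. Then
\[
\sum_sf(s)w(s)\ge\exp\big(\E_\mu\log w-\KL(\mu\|\mu^0)\big)\inf_{z_1,z_2>0}\frac{\sum_sf(s)z_1^{s_1}z_2^{s_2}}{z_1^{b_1}z_2^{b_2}}.
\]
\end{Lemma}

\begin{proof}
A repulsive function can be approximated from above by positive repulsive functions. So we may assume that $f$ and $w$ are positive. The infimum is then attained. At the minimizer, the law $\mu'(s)\propto f(s)z_1^{s_1}z_2^{s_2}$ has means $b_1,b_2$, and the logarithm of the infimum is $\E_{\mu'}\log f+\Ent(\mu')$.

Let $\mu''$ be whichever of $\mu$ and $\mu'$ gives less mass to $(1,1)$. Since $f$ and $w$ are repulsive and the means agree,
\[
\E_{\mu''}\log f\ge\E_{\mu'}\log f,\qquad\E_{\mu''}\log w\ge\E_\mu\log w.
\]
The product law $\mu^0$ maximizes entropy among laws with these means. Hence
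\[
\Ent(\mu'')\ge\Ent(\mu')+\Ent(\mu)-\Ent(\mu^0)=\Ent(\mu')-\KL(\mu\|\mu^0).
\]
Add these three inequalities, and use $\log\sum_sf(s)w(s)\ge\E_{\mu''}\log(fw)+\Ent(\mu'')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For (a), we may again assume that the $w_i$ are positive. For a multi-affine polynomial $f$ with nonnegative coefficients in some of the variables $z_a$, let
\[
\Capa(f)=\inf_{z>0}f(z)\prod_az_a^{-K'_{aa}},
\]
where the product runs over those variables. The polynomial $p(z)=\omega_{K'}(\prod_az_a^{n_a})$ is stable, and $\Capa(p)\ge1$ by Jensen's inequality.

Let $\mathcal T_i$ be the linear map that replaces each monomial $z_{i\up}^{s_1}z_{i\dn}^{s_2}$ by $w_i(s)$. Set $b_\up=w_i(1,0)/w_i(0,0)$ and $b_\dn=w_i(0,1)/w_i(0,0)$. Then
\[
\mathcal T_if=w_i(0,0)\,\big(1-\theta\,\partial_{z_{i\up}}\partial_{z_{i\dn}}\big)f\,\Big|_{z_{i\up}=b_\up,\ z_{i\dn}=b_\dn},\qquad\theta=b_\up b_\dn-\frac{w_i(1,1)}{w_i(0,0)}\ge0.
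\]
So $\mathcal T_i$ preserves the class of stable polynomials with nonnegative coefficients. If $f$ is in this class and the variables away from site $i$ are fixed at positive values, then its four coefficients form a repulsive function. Lemma~\ref{lem:site} therefore gives
\[
\Capa(\mathcal T_if)\ge\exp\big(\E_{\mu_i}\log w_i-\KL(\mu_i\|\mu_i^0)\big)\Capa(f).
\]
Applying all the $\mathcal T_i$ to $p$ produces the constant $\omega_{K'}(\prod_iw_i)$. This proves (a).

For (b), suppose that $t$ and all the $\zeta_a$ have positive imaginary part. Then $\diag(\zeta)^{-1}+A-tA'$ has negative definite imaginary part, so it is invertible. Hence $\det(I+(A-tA')\diag\zeta)$ is stable in $(\zeta,t)$. Apply the operators $1+x_i\partial_{\zeta_{i\up}}\partial_{\zeta_{i\dn}}$, in which $x_i\le0$, and set $\zeta=0$. By \eqref{eq:cZ}, the polynomial $\cZ(A-tA';x)$ is stable or zero. Its coefficients are real, so the claim follows.
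\end{proof}

\appendix

\section{The hypercubic lattice}\label{app:lattice}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
We first check that Assumption~\ref{as}(a) holds with $\eps\le Cd^{-1/2}$. For spin $\sigma$, the entry of $K$ at displacement $z\ne0$ is $\E[\1(k\in F_\sigma)e^{\mathrm ik\cdot z}]$, where $k$ is a uniform momentum. Suppose, without loss of generality, that $z_1\ne0$. There is a number $\mu$ such that $k\in F_\sigma$ if $\sum_l\cos k_l>\mu$, and $k\notin F_\sigma$ if $\sum_l\cos k_l<\mu$. When $|\sum_{l\ge2}\cos k_l-\mu|>1$, the indicator does not depend on $k_1$, and the average over $k_1$ vanishes. So the entry is bounded by the probability that $|\sum_{l\ge2}\cos k_l-\mu|\le1$. The variables $\cos k_l$ are independent and bounded, with mean $0$ and variance $1/2$. By the Berry--Esseen theorem, this probability is at most $Cd^{-1/2}$ for an absolute constant $C$.

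In (a), compactness shows that the entries of $\pi$ are bounded below in terms of $\kappa$. The numbers $\langle n_{k\sigma}\rangle$ and $n^{\GA}_{k\sigma}$ are the diagonal entries of $\gamma$ and $\gamma^{\GA}$ in the basis of plane waves. So (a) follows from Theorem~\ref{thm:main}.

Translation invariance gives $\gamma_{aa}=\alpha_a$. Thus Theorem~\ref{thm:full} shows that $N^{-1}\|\gamma-\gamma^{\GA}\|_{\mathrm F}^2\to0$. Part (b) follows from this, Cauchy--Schwarz, and the identity $\sum_{i,j}t_{ij}^2=N$.

In (c), the side length $L$ is even, and $e_\up+e_\dn=-\E|e(k)|$. This converges to $-\sqrt{2/\pi}=-U_c/8$ by the central limit theorem. As $g$ ranges over $[0,1]$, the value $\delta$ ranges over $[0,1/4]$, and $q_\sigma=8\delta(1-2\delta)$. By (b), $\langle H\rangle/N$ converges uniformly to $2U_c\delta^2-(U_c-U)\delta$. This function has the unique minimizer $\delta=\frac14(1-U/U_c)_+$ and the stated minimum.
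\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Adding $\pi$ to every coordinate of $k$ reverses the sign of $e(k)$. So we may choose a half-filled Fermi sea that contains exactly one momentum from each such pair. Use it for all four flavours.

For one flavour, the restriction of $K$ to either sublattice is $\frac12I$. So its $N/2$ particles all lie on a prescribed sublattice with probability $2^{-N/2}$. With probability $4^{-N}$, both up flavours fill the even sublattice and both down flavours fill the odd one. In this event every site is in a Hund state. Since $W_i$ equals $1+7\tau$ on Hund states and $1-\tau$ otherwise, the norm satisfies $Z_\tau\ge((1+7\tau)/4)^N$.

Let $p(\tau)$ be the expected fraction of sites in a Hund state. The predicted value is $p_0(\tau)=(1+7\tau)/8$. Differentiation gives
\[
\frac1N\frac{d}{d\tau}\log Z_\tau=\big(p(\tau)-p_0(\tau)\big)\Big(\frac7{1+7\tau}+\frac1{1-\tau}\Big).
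\]
Integrating over $[0,5/7]$ and using $Z_0=1$, we obtain $\log\frac32\le\max_\tau(p-p_0)\cdot\log21$. Finally, $\log\frac32>\frac18\log21$.
\end{proof}

\section{Auxiliary lemmas}

\begin{Lemma}\label{lem:two}
Let $\Omega=\{\tau\in\mathbb C:\operatorname{dist}(\tau,[0,1])<\rho'\}$ and $\tau_0\in(0,1)$. There is $c=c(\rho',\tau_0)\in(0,1)$ with the following property. If $f$ is analytic on $\Omega$, $|f|\le C$ on $\Omega$, and $|f|\le\eta\le C$ on $[0,\tau_0]$, then $|f|\le C^{1-c}\eta^c$ on $[0,1]$.
\end{Lemma}

\begin{proof}
This is the two-constants theorem \cite[Section 4.3]{R95} on the domain $\Omega\setminus[0,\tau_0]$. The harmonic measure of the slit $[0,\tau_0]$ is bounded below on $(\tau_0,1]$.
\end{proof}

\begin{Lemma}\label{lem:poincare}
Let $\nu$ be a positive probability measure on $\{\pm1\}^\Lambda$, and let $\nu_i(\xi)$ be the conditional probability that $\xi_i=1$ given the other spins. Suppose that $\sum_{i\ne j}|\nu_i(\xi^j)-\nu_i(\xi)|\le1/2$ for all $\xi$ and $j$. For a complex function $f$, write $|\nabla f|^2=\sum_j|f(\xi^j)-f(\xi)|^2$. Then, for an absolute constant $C$,
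\[
\Var f\le\E|\nabla f|^2,\qquad\E|f-\E f|^4\le C\,\E|\nabla f|^4.
\]
\end{Lemma}

\begin{proof}
From two configurations that differ at one site, one step of Glauber dynamics can be coupled so that the expected Hamming distance is at most $1-1/(2N)$. By path coupling and Chen's theorem \cite[Theorems 14.6 and 13.1]{LP17}, the spectral gap is at least $1/(2N)$. This gives the first bound.

For the second, assume that $\E f=0$ and apply the first bound to $|f|^2$. We get
\[
\E|f|^4\le(\E|\nabla f|^2)^2+8\,\E\big[|f|^2|\nabla f|^2\big]+2\,\E|\nabla f|^4,
\]
and the claim follows by Cauchy--Schwarz.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all of its variables have positive imaginary part. For the following facts, see \cite{W11} for (a) and (c), \cite{LS81} for (b), and \cite{BBL09} for (d).

\begin{Lemma}\label{lem:facts}
\begin{enumerate}[label=(\alph*)]
\item Fixing a variable of a stable polynomial at a real value gives a stable polynomial or zero.
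\item If $f$ is stable and $\theta\ge0$, then $(1-\theta\,\partial_{z_1}\partial_{z_2})f$ is stable or zero.
\item If $f_{00}+f_{10}z_1+f_{01}z_2+f_{11}z_1z_2$ is stable and has real coefficients, then $f_{00}f_{11}\le f_{10}f_{01}$.
\item If $0\preceq K'\preceq I$, then the generating polynomial $\omega_{K'}(\prod_az_a^{n_a})=\det(I-K'+K'\diag z)$ is stable.
\end{enumerate}
\end{Lemma}

\end{document}
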